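\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{cor}[lemma]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Straus's conjecture on sets with disjoint subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two sets of positive integers are {\em sum-disjoint} if no nonempty subset of one has the same sum as a subset of the other. We show that if $A,B\subseteq\{1,\ldots,n\}$ are sum-disjoint, $|A|\le |B|$ and $|A|$ is sufficiently large, then $n\ge\binom{|A|+1}{2}+|B|$. This proves a conjecture of Straus from 1968 for all large $n$. We also find all cases of equality. The proof combines the Conlon--Fox--Pham structure theorem for subset sums with a sharp inequality for two separated sets on a family of parallel lines.
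\end{abstract}

\maketitle

\section{Introduction}

Two finite sets $A,B$ of positive integers are {\em sum-disjoint} if no nonempty subset of $A$ has the same sum as a subset of $B$. Writing
\[
\sigma(A)=\sum_{a\in A}a,\qquad \Sigma(A)=\{\sigma(X):~X\subseteq A\},
\]
this says that $\Sigma(A)\cap\Sigma(B)=\{0\}$. The question of how large two sum-disjoint subsets of $[n]=\{1,\ldots,n\}$ can be was raised by Straus~\cite{Str} in 1968, in his work on non-averaging sets.

Let $H(n)$ be the largest $k$ for which $[n]$ contains two sum-disjoint sets of size $k$. Straus allowed $0$ as an element, and considered the largest $k=F(n)$ for which there are two $k$-element subsets of $\{0,1,\ldots,n\}$ whose nonempty subsets have no sum in common. Clearly $H(n)\le F(n)\le H(n)+1$. He conjectured (see also \cite{EStr,ES}) that the maximum is attained by placing the sets at the two ends of the interval,
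\[
A=\{0,1,\ldots,k-1\},\qquad B=\{n-k+1,\ldots,n\}.
\]
This works whenever $T(k):=k(k+1)/2$ is at most $n$, so the conjecture predicts that $F(n)=\sqrt{2n}+O(1)$.

The first upper bound, $F(n)=O(n^{2/3})$, is due to Erd\H os and Straus~\cite{EStr}. Twenty years later, Erd\H os and S\'ark\"ozy~\cite{ES} proved that $F(n)=O(\sqrt{n\log n})$. Conlon, Fox and Pham~\cite{CFP} removed the logarithm by means of a homogeneous version of the Szemer\'edi--Vu theorem~\cite{SV} on long progressions in subset sums. Their bound $F(n)\le C\sqrt n$, with a large constant $C$, is to our knowledge the best one available. Later progress on non-averaging sets \cite{CFP2,PZ} bypasses the functions $F$ and $H$.

We prove the conjecture of Straus in its exact form for all large $n$.

\begin{theorem}\label{thm:straus}
For all sufficiently large $n$, $F(n)$ is the largest $k$ with $T(k)\le n$, and $H(n)$ is the largest $k$ with $T(k)+k\le n$. In particular, both are $\sqrt{2n}+O(1)$.
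\end{theorem}

One difficulty is that many pairs of quite different shape come within a constant factor of the bound. For instance, take a badly approximable real number $\theta$. Let $A$ consist of the $k$ integers $a\in[n]$ for which the fractional part of $\theta a$ is smallest, and define $B$ in the same way using $-\theta$. If these $2k$ fractional parts add up to less than $1$, then $A$ and $B$ are sum-disjoint, and this allows $k=(1-o(1))\sqrt n$. Such sets are spread over the whole interval, and they are most naturally viewed as subsets of a planar lattice.

Our main tool for finding this planar picture is the structure theorem of Conlon, Fox and Pham~\cite{CFP2} (Theorem~\ref{thm:struc} below). It places almost all of a set inside a generalized arithmetic progression $P$, in such a way that a small reserved subset has a translate of a large dilate of $P$ among its subset sums. The reserved subset can absorb the error made in rounding a fractional combination of the other elements to a subset sum. Pham and Zakharov~\cite{PZ} used this to turn disjointness of subset sums into a convexity condition, and we use the same device in Lemma~\ref{lem:separate}.

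We now outline the proof. Let $A,B\subseteq[n]$ be sum-disjoint sets of size $k$, where $n\le(1/2+o(1))k^2$. Suppose first that $\sigma(A)$ and $\sigma(B)$ both have order $k^3$. We apply the structure theorem to the union $A\cup B$, so that both sets lift to the same lattice $\Z^2$. Convex separation then gives two linear functionals. The first shows that, for some $\theta$, the sets $\theta A$ and $\theta B$ lie essentially on opposite sides of $0$ in $\R/\Z$, as in the example above. The second bounds how far from $0$ they can lie. A rational approximation to $\theta$ converts these facts into a continuous extremal problem on a family of equally spaced parallel lines. We show that the constant $1/2$ can only be approached in this problem if one of the sets degenerates. It follows that, say, $\sigma(A)=o(k^3)$.

In this situation most elements of $A$ are $o(n)$, and so $\Sigma(A)$ contains a long run of multiples of some integer $q$. The subset sums of $B$ must jump over this run. This forces $A$ to be close to $\{q,2q,\ldots,kq\}$ and forces most of $B$ into a single residue class modulo $q$. An exact count then shows that $q=1$ is the best choice, and that the remaining elements do not help.

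The argument does not need the two sets to have equal size, and it gives the following more general statement.

\begin{theorem}\label{thm:main}
There is $k_0$ such that the following holds. Let $A,B\subseteq[n]$ be sum-disjoint, with $k=|A|$ and $k_0\le k\le|B|$. Then
\[
n\ge T(k)+|B|.
\]
Up to interchanging $A$ and $B$ when $|B|=k$, equality holds only if
\begin{enumerate}
\item[(i)] $A=[k]$ and $B=\{T(k)+1,\ldots,n\}$, or
\item[(ii)] $A=[k-1]\cup\{n\}$ and $B=\{n-k,\ldots,n-1\}$, where $n=T(k)+k$.
\end{enumerate}
\end{theorem}

Both pairs are sum-disjoint. This is clear for (i). In (ii), the subset sums of $A$ lie in $[0,T(k-1)]\cup[n,2T(k)]$, while any two elements of $B$ have sum greater than $2T(k)$. We have not computed $k_0$, and it remains open whether the conjecture of Straus holds for every small $n$ as well.

\medskip

\noindent {\em Structure of the paper.} Section~\ref{sec:lines} treats the continuous problem. In Section~\ref{sec:structure} we combine it with the structure theorem to show that one of the two sets has a small sum. Section~\ref{sec:exact} contains the exact count and the proofs of Theorems~\ref{thm:straus} and~\ref{thm:main}. The range $|B|\gg|A|^2$ of Theorem~\ref{thm:main}, which is not needed for Theorem~\ref{thm:straus}, is handled in Appendix~\ref{sec:appendix}.

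\medskip

\noindent {\em Notations.} We put $v^+=\max(v,0)$ and $v^-=\max(-v,0)$. Statements involving $o(\cdot)$ concern a sequence of configurations, along which $k\to\infty$ if $k$ is present. We freely pass to subsequences and discard initial terms. Both $f\ll g$ and $f=O(g)$ mean that $|f|\le Cg$, with $C$ fixed along the sequence. Integer parts are omitted when they play no role.

\section{Parallel lines lemma}\label{sec:lines}

Given $\beta>0$, let $\mu$ be the measure on $[0,1]\times\Z$ which equals $\beta\,dx$ on each {\em line} $L_j=[0,1]\times\{j\}$. All integrals over subsets of $[0,1]\times\Z$ are taken with respect to $\mu$. A {\em height function} is a function of the form $v(x,j)=\tau x+\beta j$, and $\tau\in\R$ is its {\em slope}.

This section is devoted to the following lemma. All the parameters in it may vary along the sequence.

\begin{lemma}\label{lem:lines}
Let $y$ be a height function, let $\alpha\ge0$ and put $u=y+\alpha x$. Let $\cA,\cB\subseteq[0,1]\times\Z$ have measure between $1-o(1)$ and $1$, and suppose that at least one of them is disjoint from $L_0$. If
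\begin{equation}\label{eq:hyp}
\int_{\cA}y^-+\int_{\cB}y^+=o(1)\quad\text{and}\quad \int_{\cA}u^++\int_{\cB}u^-\le\frac12+o(1),
\end{equation}
then $\int_{\cA}x=o(1)$.
\end{lemma}

The constant $1/2$ corresponds to the example of Straus. Indeed, let $\beta\to\infty$, $y=\beta(x+j)$ and $\alpha=1$, and take $\cA=[0,1/\beta]\times\{0\}$ and $\cB=[1-1/\beta,1]\times\{-1\}$. Then $y\ge0$ on $\cA$ and $y\le0$ on $\cB$, while $\int_{\cA}u^+=1/2+o(1)$ and $\int_{\cB}u^-=o(1)$.

The idea of the proof is that only the line $L_0$ can carry more than its share of points of small height. So $\cA$ has to use $L_0$, and $\cB$ cannot. If $\cB$ is to contribute little to the second sum in (\ref{eq:hyp}), it must occupy the low points of the other lines, and this takes away from $\cA$ as much as $L_0$ provides. We begin with two claims.

\begin{claim}\label{claim:count}
Let $v$ be a height function, $h>0$ and $0<X\le1$. Then
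\[
\mu(\{0\le v\le h,~x\le X\}\setminus L_0)\le hX,
\]
and the same holds with $-h\le v\le0$ in place of $0\le v\le h$.
\end{claim}

\begin{proof}
The second statement follows from the first by reflecting $j\mapsto-j$. Let $\tau$ be the slope of $v$. Suppose that $\tau\ge0$, and let $\psi(z)$ be the length of $\{x\in[0,X]:0\le\tau x+z\le h\}$. This function is nondecreasing for $z\le0$ and nonincreasing for $z\ge0$. Hence $\beta\sum_{j\ne0}\psi(\beta j)\le\int_\R\psi(z)\,dz=hX$.

If $\tau<0$, the measure in question is at most $\int_0^Xg(|\tau|x)\,dx$, where $g(t)=\beta\,|\{j\in\Z:t\le\beta j\le t+h\}|$. The function $g$ has period $\beta$ and mean $h$, and it is nondecreasing on $(0,\beta)$. So its average over any interval $[0,t]$ is at most $h$.
\end{proof}

We will use two consequences, along with their mirror images under $j\mapsto-j$. Let $E$ be disjoint from $L_0$. Then
\begin{align}
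v\ge0\text{ on }E\quad&\Longrightarrow\quad\int_Ev\ge\int_0^\infty(\mu(E)-h)^+\,dh=\frac{\mu(E)^2}2,\label{eq:half}\\
\int_Ev^-=o(1)\quad&\Longrightarrow\quad\mu(E\cap\{v\le0\})=o(1).\label{eq:sign}
\end{align}
For (\ref{eq:sign}), note that the measure is at most $h+h^{-1}\int_Ev^-$ for every $h>0$.

\begin{claim}\label{claim:gap}
Let $\cA,\cB$ have measure $1-o(1)$, with at least one of them disjoint from $L_0$. If $v$ is a height function with $\int_{\cA}v^-+\int_{\cB}v^+=o(1)$, then $\int_{\cA}v^++\int_{\cB}v^-\ge0.51-o(1)$.
\end{claim}

\begin{proof}
By symmetry we may assume that $\cB$ is disjoint from $L_0$. Then $\int_{\cB}v^-\ge1/2-o(1)$ by (\ref{eq:half}) and (\ref{eq:sign}), so we may also assume that $\int_{\cA}v^+\le0.01$. By Markov's inequality, $\cA\cap\{|v|\le0.1\}$ has measure at least $0.9-o(1)$. By Claim~\ref{claim:count} and (\ref{eq:sign}), at most $0.1+o(1)$ of this lies outside $L_0$. Therefore $\mu(L_0\cap\{|v|\le0.1\})\ge0.8-o(1)$. This implies that $\beta\ge0.8-o(1)$ and that the slope $\tau$ of $v$ satisfies $|\tau|\le(1/8+o(1))\beta$. Outside $L_0$ we then have $|v|\ge\beta-|\tau|\ge0.7-o(1)$, and so $\int_{\cB}v^-\ge0.7-o(1)$.
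\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
Suppose that $\int_{\cA}x\ge\delta$ for some fixed $\delta>0$. Let $\tau$ be the slope of $y$ and put $I=\int_{\cA}u^++\int_{\cB}u^-$. Since $y\le u\le y+\alpha$, Claim~\ref{claim:gap} applied to $y$ gives $I+\alpha\ge0.51-o(1)$. Thus
\[
\alpha\ge0.01-o(1).
\]
If $\mu(\cA\cap L_0)=o(1)$, then (\ref{eq:half}) and (\ref{eq:sign}) give
\[
I\ge\int_{\cA}y+\alpha\int_{\cA}x\ge\frac12+0.01\delta-o(1),
\]
which is impossible. So $\mu(\cA\cap L_0)\gg1$, and $\cB$ is disjoint from $L_0$. It also follows that $\tau>-\beta$. Otherwise $\mu(L_0\cap\{y\ge-h\})\le h$ for all $h>0$, and $\int_{\cA}y^-=o(1)$ would force $\mu(\cA\cap L_0)=o(1)$.

By (\ref{eq:sign}), after removing sets of measure $o(1)$ we have $y>0$ on $\cA\setminus L_0$ and $y<0$ on $\cB$. As $\tau>-\beta$, the function $y$ is positive on $L_j$ for $j\ge1$. Hence $\cB$ lies on the lines $L_j$ with $j\le-1$. Put
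\[
t=\mu(\cB\cap\{u\ge0\}).
\]
We have $t>0$, since otherwise Claim~\ref{claim:gap} applies to $u$ and gives $I\ge0.51-o(1)$. So $u$ is nonnegative somewhere on a line with $j\le-1$, which means that its slope $\tau+\alpha$ is at least $\beta$. In particular $u\ge0$ on $\cA$. Let $M=\beta/(\tau+\alpha)\le1$, so that $d\mu=M\,du$ on every line.

Consider the region $R=\{j\le-1,~u\ge0,~y<0\}$. It is disjoint from $\cA$ and has measure at least $t$. On a line $L_j$ with $j\le-1$, both $u$ and $y$ are affine and negative at $x=0$. So $R\cap L_j$ is either empty or an interval whose left endpoint has $u=0$. Summing over $j$, we get $\mu(R\cap\{u\le h\})\ge\min(Mh,t)$. Now let $f(h)=\mu(\cA\cap\{u\le h\})$. The line $L_0$ contributes at most $Mh$ to $f(h)$. By Claim~\ref{claim:count}, the other lines contribute at most $h-\min(Mh,t)$. Therefore
\begin{equation}\label{eq:f}
f(h)\le h+(Mh-t)^+\le h+(h-t)^+.
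\end{equation}
It follows that
\[
\int_{\cA}u\ge\int_0^1(1-f(h))\,dh-o(1)\ge\frac12-\frac{(1-t)^2}4-o(1),
\]
where we used (\ref{eq:f}) for $h\le(1+t)/2$ and $f\le1$ for larger $h$. On the other hand, $\int_{\cB}u^-\ge(1-t)^2/2-o(1)$ by (\ref{eq:half}). Since $I\le1/2+o(1)$, we conclude that $t=1-o(1)$ and $\int_0^1f(h)\,dh\ge1/2-o(1)$. By (\ref{eq:f}) and the monotonicity of $f$, this gives
\begin{equation}\label{eq:feq}
f(h)=h+o(1)\quad\text{for every fixed }h\in(0,1).
\end{equation}

It remains to locate $\cA$. A point of $\cA\setminus L_0$ with $u\le h$ has $0<y\le h$ and $x\le h/\alpha$. So Claim~\ref{claim:count} gives $f(h)\le Mh+h^2/\alpha$. Comparing with (\ref{eq:feq}) for small $h$, we obtain $M=1-o(1)$. In particular $u<0$ on $L_j$ for all $j\le-2$, and $R$ is contained in $[M,1]\times\{-1\}$. Hence $\beta(1-M)\ge t$, so $\beta\to\infty$.

The points of $\cA\cap L_{-1}$ lie to the right of $R$, and so they have $u\ge t/M\ge t$. On the lines $L_j$ with $j\ge1$ we have $u\ge\beta>t$. Thus $\cA\cap\{u<t\}$ is contained in $L_0$, and $x=Mu/\beta=o(1)$ on this set. By (\ref{eq:feq}) it has measure $1-o(1)$, so $\int_{\cA}x=o(1)$, a contradiction.
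\end{proof}

\section{Structure theorem}\label{sec:structure}

We need two results of Conlon, Fox and Pham. The first is \cite[Theorem 1.9 and Corollary 1.10]{CFP}.

\begin{theorem}\label{thm:ap}
There is a constant $C_0$ such that the following holds for all $m$.
\begin{enumerate}
\item[(a)] If $S\subseteq[m]$ and $|S|\ge C_0\sqrt m$, then $\Sigma(S)$ contains $m$ consecutive multiples of some positive integer.
\item[(b)] $H(m)<C_0\sqrt m$.
\end{enumerate}
\end{theorem}

A homogeneous {\em generalized arithmetic progression}, or GAP, of dimension $d$ is a set $P=\{\sum_{i=1}^dn_iq_i:n_i\in[a_i,b_i]\cap\Z\}$ with $q_i\in\Z$. It is {\em proper} if the sums in this representation are distinct. For $\lambda>0$, the GAP $\lambda P$ is obtained by replacing each $[a_i,b_i]$ with $[\lambda a_i,\lambda b_i]$. The second result is \cite[Theorem 1.5]{CFP2}, with the two parameters there taken to be $3$ and $1/3$.

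\begin{theorem}\label{thm:struc}
There are constants $c,d_0>0$ such that the following holds. Let $S\subseteq[m^3]$ have size $m$, and let $m^{1/3}\le s\le cm/\log m$. Then there are sets $S'\subseteq\hat S\subseteq S$ with $|S'|\le s$ and $|\hat S|\ge m-c^{-1}s\log m$, and a proper GAP $P\supseteq\hat S\cup\{0\}$ of dimension at most $d_0$, such that $csP$ is proper and $\Sigma(S')$ contains a translate of $csP$.
\end{theorem}

It is convenient to restate this in coordinates.

\begin{cor}\label{cor:struc}
Let $S$ and $s$ be as in Theorem~\ref{thm:struc}, with $m$ large. Then there are $d\le d_0$, a box $Q=\prod_{i=1}^d[-w_i,w_i]\subset\R^d$ with positive integers $w_i$, a linear map $\phi:\R^d\to\R$ with $\phi(\Z^d)\subseteq\Z$, and disjoint sets $S',S''\subseteq S$ with $|S'|\le s$ and $|S''|\ge m-O(s\log m)$, such that
\begin{enumerate}
\item[(i)] every $a\in S'\cup S''$ equals $\phi(z_a)$ for some $z_a\in Q\cap\Z^d$;
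\item[(ii)] $\Sigma(S')$ contains a translate of $\phi(3Q\cap\Z^d)$;
\item[(iii)] $|\Sigma(S')|\gg s^d\Vol(Q)$ and $\max_Q|\phi|\ll\max S$.
\end{enumerate}
\end{cor}

\begin{proof}
Ignore the coordinates of $P$ which take only one value, and suppose that the $i$-th remaining coordinate takes $w_i+1$ values. Let $\phi(z)=\sum z_iq_i$ and $S''=\hat S\setminus S'$. Since $0\in P$, we have $P\subseteq P-P\subseteq\phi(Q\cap\Z^d)$, which gives (i). Put $h=\lfloor cs/3\rfloor$. Then $csP$ contains a translate of $\phi(hQ\cap\Z^d)$, and $\phi$ is injective on $hQ\cap\Z^d$ because $csP$ is proper. As $\Sigma(S')\subseteq[0,s\max S]$, this gives (ii) and (iii).
\end{proof}

The aim of the rest of this section is the following theorem.

\begin{theorem}\label{thm:small}
Let $A,B\subseteq[n]$ be sum-disjoint sets of size $k$, where $n\le(1/2+o(1))k^2$. Then $\min(\sigma(A),\sigma(B))=o(k^3)$.
\end{theorem}

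Until the end of the section we assume that $A,B$ are as in the theorem, but $\sigma(A),\sigma(B)\gg k^3$. Put $\epsilon_a=1$ for $a\in A$ and $\epsilon_a=-1$ for $a\in B$.

\subsection{Reduction to the plane}

Suppose that Corollary~\ref{cor:struc} is applied to a set $S\subseteq A\cup B$ of size $2k-o(k)$, with $k^{0.5}\le s\le k^{0.99}$. Then $|S''|=2k-o(k)$, so that $\Vol(Q)\gg k$ by (i). For a linear functional $\ell$ on $\R^d$, define
\[
\|\ell\|=\max_Q|\ell|,\qquad W(\ell)=\sum_{a\in S''}(\epsilon_a\ell(z_a))^+.
\]
Thus $W$ is the support function of the zonotope spanned by the vectors $\epsilon_az_a$. It is subadditive and satisfies $0\le W(\ell)\le2k\|\ell\|$. Since $W(\phi)=\sigma(A\cap S'')$ and $W(-\phi)=\sigma(B\cap S'')$, we have
\begin{equation}\label{eq:phi}
k^3\ll W(\pm\phi)\ll k^3,\qquad\|\phi\|\ll k^2.
\end{equation}

The next lemma is a version of the rounding and absorption argument of \cite{CFP2} and \cite{PZ}.

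\begin{lemma}\label{lem:separate}
Suppose that $d\le2$. For every $\kappa\in\Z^d$ with $\phi(\kappa)=0$, there is a nonzero linear functional $\ell$ such that $W(\ell)\le\ell(\kappa)+2s\|\ell\|$.
\end{lemma}

\begin{proof}
The signed sums $\sum_{a\in X}\epsilon_aa$ with $X\subseteq S'$ form a translate of $\Sigma(S')$. By (ii), they include all of $x_0+\phi(3Q\cap\Z^d)$ for some $x_0$. As $x_0$ is itself such a signed sum, $x_0=\phi(z_0)$ for some $z_0\in sQ\cap\Z^d$. We claim that $\kappa-z_0$ lies outside the convex set
\[
Z=\Big\{\sum_{a\in S''}t_a\epsilon_az_a:~3/k\le t_a\le1\Big\}.
\]
Suppose that it lies in $Z$, with coefficients $t_a$, and note that $\sum t_a\ge3$. Choose a vertex $t'$ of the polytope
\[
\Big\{t'\in[0,1]^{S''}:~\sum t'_a\epsilon_az_a=\kappa-z_0,~\sum t'_a=\sum t_a\Big\}.
\]
At most $d+1\le3$ coordinates of $t'$ lie strictly between $0$ and $1$. So the set $X=\{a:t'_a=1\}$ is nonempty, and $\sum_{a\in X}\epsilon_az_a=\kappa-z_0-z$ for some $z\in3Q\cap\Z^d$. Applying $\phi$, we get $\sum_{a\in X}\epsilon_aa=-x_0-\phi(z)$, which is cancelled by a signed sum from $S'$. This contradicts sum-disjointness and proves the claim.

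Hence there is a nonzero $\ell$ with $\ell(\kappa-z_0)\ge\max_Z\ell\ge W(\ell)-6\|\ell\|$. Since $|\ell(z_0)|\le s\|\ell\|$, the lemma follows.
\end{proof}

By (\ref{eq:phi}), the functional obtained for $\kappa=0$ cannot be a multiple of $\phi$. In particular, $d\le2$ implies $d=2$.

\begin{lemma}\label{lem:reduce}
We can choose $S$ so that Corollary~\ref{cor:struc}, applied with $s=k^{0.5}$, gives $d=2$ and $\Vol(Q)\ll k^{1.01}$.
\end{lemma}

\begin{proof}
We apply the corollary twice and compare the two boxes, as in \cite{PZ}. First apply it to $A\cup B$ with $s_1=k^{0.99}$, and mark the resulting objects with the index $1$. By (iii),
\[
s_1^{d_1}k\ll s_1^{d_1}\Vol(Q_1)\ll|\Sigma(S_1')|\ll s_1k^2.
\]
So $d_1\le2$, and therefore $d_1=2$ and $\Vol(Q_1)\ll k^{1.01}$. Now take $S=S_1''$ and $s=k^{0.5}$. Then $\Sigma(S')\subseteq\phi_1(sQ_1\cap\Z^2)$, so
\[
s^dk\ll s^d\Vol(Q)\ll s^2k^{1.01}.
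\]
Again $d\le2$, so $d=2$ and $\Vol(Q)\ll k^{1.01}$.
\end{proof}

From now on we fix the data given by Lemma~\ref{lem:reduce}.

\begin{lemma}\label{lem:spread}
For every line $L\subset\R^2$ through the origin, one of the sets $A\cap S''$ and $B\cap S''$ has only $o(k)$ elements $a$ with $z_a\in L$. Moreover, every linear functional $\ell$ satisfies $W(\ell)+W(-\ell)\gg k^{0.98}\|\ell\|$.
\end{lemma}

\begin{proof}
If $L$ contains some $z_a$, let $v$ be the generator of $L\cap\Z^2$ with $\phi(v)>0$. Every $a$ with $z_a\in L$ has the form $i\phi(v)$ with $1\le i\le|Q\cap\Z^2|\ll k^{1.01}$. After dividing by $\phi(v)$, the first statement follows from Theorem~\ref{thm:ap}(b).

For $\ell\ne0$, the convex set $\{z\in Q:|\ell(z)|\le k^{-0.02}\|\ell\|\}$ has area $O(k^{0.99})$. By Pick's theorem, it either contains $O(k^{0.99})$ lattice points, or all its lattice points lie on a line through the origin. In both cases at least $k/2$ of the points $z_a$, $a\in S''$, lie outside it. Since $W(\ell)+W(-\ell)=\sum_{a\in S''}|\ell(z_a)|$, the second statement follows.
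\end{proof}

\subsection{Separating the two sets}

\begin{lemma}\label{lem:functionals}
After possibly interchanging $A$ and $B$, there are a generator $\kappa$ of $\Z^2\cap\ker\phi$, a linear functional $Y$ with $Y(\kappa)=1$, and a real number $0\le\alpha\ll k^{-3}$, such that
\[
W(-Y)=o(1)\quad\text{and}\quad W(Y+\alpha\phi)\le1+o(1).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:separate} applied to the origin gives a functional $Y$, not a multiple of $\phi$, with $W(-Y)\le2s\|Y\|$. Multiplying $Y$ by a positive number and choosing the sign of the generator $\kappa$, we may assume that $Y(\kappa)=1$. Let $K=\lceil k^{0.9}\|Y\|\rceil$, so that
\[
W(-Y)\le2s\|Y\|\le2k^{-0.4}K\quad\text{and}\quad W(Y)\le2k^{0.1}K.
\]
Apply Lemma~\ref{lem:separate} to $K\kappa$. After rescaling, the resulting functional is $\ell=\lambda Y+\alpha\phi$ with $\lambda\in\{-1,0,1\}$, and
\begin{equation}\label{eq:Wl}
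W(\ell)\le\lambda K+O(|\lambda|k^{-0.4}K+|\alpha|k^{2.5}).
\end{equation}
By (\ref{eq:phi}) and subadditivity,
\[
|\alpha|k^3\ll W(\alpha\phi)\le W(\ell)+W(-\lambda Y)\ll|\lambda|k^{0.1}K+|\alpha|k^{2.5}.
\]
So $|\alpha|\ll|\lambda|k^{-2.9}K$. As $\ell\ne0$, this shows that $\lambda\ne0$. It also shows that the error term in (\ref{eq:Wl}) is $o(K)$. Since $W(\ell)\ge0$, we get $\lambda=1$ and $W(\ell)\le(1+o(1))K$.

We can now improve these estimates. From $W(\alpha\phi)\le W(\ell)+W(-Y)\ll K$ we get $|\alpha|\ll k^{-3}K$, and then $W(Y)\le W(\ell)+W(-\alpha\phi)\ll K$. By Lemma~\ref{lem:spread},
\[
k^{0.98}\|Y\|\ll W(Y)+W(-Y)\ll K\le1+k^{0.9}\|Y\|.
\]
Hence $\|Y\|\ll k^{-0.98}$ and $K=1$. Finally, if $\alpha<0$, we interchange $A$ and $B$ and replace $Y,\kappa,\alpha$ by their negatives. This leaves $W(-Y)$ and $W(Y+\alpha\phi)$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
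Take $\kappa,Y,\alpha$ from Lemma~\ref{lem:functionals}. Extend $\kappa$ to a basis $\kappa,e$ of $\Z^2$ and let $\theta=Y(e)/\phi(e)$. Then $Y(z)\equiv\theta\phi(z)\pmod1$ for all $z\in\Z^2$. By Dirichlet's theorem, $\theta=p/q+\eta$ with $p,q$ coprime, $1\le q\le k^{1.5}$ and $q|\eta|\le k^{-1.5}$. For $a\in S''$ we can therefore write
\[
Y(z_a)=\eta a+j_a/q,\qquad j_a\in\Z,\quad j_a\equiv pa\pmod q.
\]
The points $z_a$ with $j_a=0$ lie on the line $\ker(Y-\eta\phi)$. By Lemma~\ref{lem:spread}, after deleting $o(k)$ elements of $S''$, we may assume that one of $A\cap S''$ and $B\cap S''$ has no element with $j_a=0$.

Put $N=n+q\le(1/2+o(1))k^2$. In the notation of Section~\ref{sec:lines}, let
\[
\beta=\frac N{kq},\qquad y(x,j)=\frac{\eta N^2}kx+\beta j,\qquad u=y+\frac{\alpha N^2}kx.
\]
To each $a\in S''$ assign the segment $I_a=[a/N,(a+q)/N)\times\{j_a\}$, which has measure $1/k$. These segments are disjoint, because $j_a=j_{a'}$ implies $a\equiv a'\pmod q$. On $I_a$ we have
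\[
y=\frac Nk\big(Y(z_a)+O(k^{-1.5})\big),\qquad u=\frac Nk\big(Y(z_a)+\alpha a+O(k^{-1.5})\big).
\]
Let $\cA$ and $\cB$ be the unions of the $I_a$ over $a\in A\cap S''$ and $a\in B\cap S''$, respectively. Then
\begin{align*}
\int_{\cA}y^-+\int_{\cB}y^+&\le\frac N{k^2}\big(W(-Y)+o(1)\big)=o(1),\\
\int_{\cA}u^++\int_{\cB}u^-&\le\frac N{k^2}\big(W(Y+\alpha\phi)+o(1)\big)\le\frac12+o(1).
\end{align*}
Lemma~\ref{lem:lines} gives $\int_{\cA}x=o(1)$. But $\int_{\cA}x\ge\sigma(A\cap S'')/(kN)\gg1$, a contradiction.
\end{proof}

\section{Sum-disjoint sets}\label{sec:exact}

In this section we prove Theorems~\ref{thm:straus} and~\ref{thm:main}. In view of Theorem~\ref{thm:small}, the main task is to obtain an exact bound when one of the sets has a small sum.

\begin{theorem}\label{thm:exact}
Let $A,B\subseteq[n]$ be sum-disjoint, where $|A|,|B|\ge k$, $n\le(1/2+o(1))k^2$ and $\sigma(A)=o(k^3)$. Then $|A|=(1+o(1))k$, and for large $k$ there is an integer $0\le j\le|A|$ with the following properties. We have
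\begin{equation}\label{eq:exact}
n\ge T(|A|-j)+(j+1)|B|.
\end{equation}
If equality holds and $j\le1$, then $A$ consists of $[|A|-j]$ and the $j$ largest elements of $[n]$, and $B$ consists of the next $|B|$ largest elements of $[n]$.
\end{theorem}

We will repeatedly use the following observation of Graham~\cite{Gra}: if $\Sigma(S)$ contains an interval of at least $a$ integers and $a\notin S$, then adjoining $a$ to $S$ lengthens this interval by $a$. We also need a standard consequence of Theorem~\ref{thm:ap}(a); compare \cite[Section 6]{CFP}.

\begin{lemma}\label{lem:run}
For every $S\subseteq[m]$ there are integers $1\le q\ll\sqrt m$ and $0\le U\ll m^{3/2}$, and a set $S'\subseteq S$ of multiples of $q$ with $|S\setminus S'|\ll\sqrt m$, such that $\Sigma(S)$ contains every multiple of $q$ in $[U,U+\sigma(S')]$.
\end{lemma}

\begin{proof}
If $|S|<C_0\sqrt{3m}$, take $q=1$, $U=0$ and $S'=\emptyset$. Otherwise let $S_1\subseteq S$ have $\lceil C_0\sqrt{3m}\rceil$ elements. By Theorem~\ref{thm:ap}(a), $\Sigma(S_1)$ contains $U_0,U_0+d,\ldots,U_0+2md$ for some $d\mid U_0$. As $\sigma(S_1)\ll m^{3/2}$, we have $U_0\ll m^{3/2}$ and $d\ll\sqrt m$.

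Build $S_2\subseteq S\setminus S_1$ greedily, adding elements as long as this enlarges the image of $\Sigma(S_2)$ in $\Z/d\Z$. Then $|S_2|<d$. Let $S'=S\setminus(S_1\cup S_2)$ and $q=\gcd(S'\cup\{d\})$. The image of $\Sigma(S_2)$ contains $0$ and is invariant under adding any element of $S'$, so it contains all multiples of $q$. Since $\sigma(S_2)\le md$, the set $\Sigma(S_1\cup S_2)$ contains every multiple of $q$ in $[U,U+md]$, where $U=U_0+md$. Now adjoin the elements of $S'$ one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Choose $m=o(k^2)$ with $\sigma(A)=o(km)$. Then all but $o(k)$ elements of $A$ lie in $[m]$. Lemma~\ref{lem:run} gives $q=o(k)$, $U=o(k^3)$ and a set $A'\subseteq A$ of $|A|-o(k)$ multiples of $q$, such that $\Sigma(A)$ contains all multiples of $q$ in $[U,U+\sigma(A')]$. Also, by Theorem~\ref{thm:ap}(b), there is an absolute constant $c>0$ such that $B^*=\{b\in B:b>ck^2\}$ has at least $k/2$ elements.

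Among any $q$ integers there is a nonempty subset with sum divisible by $q$. So we can cover all but fewer than $q$ elements of $B^*$ by disjoint blocks, each with sum divisible by $q$ and at most $qn$. Their total exceeds $U$. Adding them one at a time, we find a multiple of $q$ in $\Sigma(B)\cap(U,U+qn]$. By sum-disjointness, $\sigma(A')<qn$.

Thus $A'/q$ is a set of $|A|-o(k)$ positive integers with sum less than $n$. A set of $h$ positive integers which misses $i$ elements of $[h]$ has sum at least $T(h)+i^2$. It follows that
\[
|A|=(1+o(1))k,\qquad n=(1/2+o(1))k^2,
\]
and that $A'/q$ contains all but $o(k)$ elements of $[k]$. Define
\[
A_0=\{x\in[n/2]:qx\in A\},\quad\sigma_0=\sigma(A_0),\quad r=|[k/2]\setminus A_0|,\quad w=5r.
\]
Then $|A_0|=(1+o(1))k$ and $w=o(k)$. At least $r$ elements of $A_0$ exceed $|A_0|$. Exchanging $r$ of them for the missing elements of $[k/2]$ shows that
\begin{equation}\label{eq:sigma}
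\sigma_0\ge T(|A_0|)+rk/3.
\end{equation}

\begin{claim}\label{claim:interval}
$\Sigma(A_0)$ contains all integers in $[w,\sigma_0-w]$, and $\sigma_0-2w\ge(1-o(1))n$.
\end{claim}

\begin{proof}
Let $D=A_0\cap[k]$, so that $\sigma(D)=(1+o(1))n$. The other elements of $A_0$ are at most $n/2$ and can be adjoined one at a time. So it suffices to show that $\Sigma(D)$ contains all integers in $[w,\sigma(D)-w]$. By taking complements, we only need to represent the integers $t\in[w,\sigma(D)/2]$.

Suppose that $t\le k/4$. If $r=0$, then $t\in D\cup\{0\}$. Otherwise $t\ge2r+3$, so there are at least $r+1$ disjoint pairs $\{i,t-i\}$, and one of them lies in $D$.

Suppose that $t>k/4$. The elements of $D$ above $k/2$ have sum $(3/8-o(1))k^2>t$. Subtracting some of them from $t$, we reach a number $t'\in(k/4,5k/4]$. For each of $\lfloor t'/2\rfloor$ and $\lceil t'/2\rceil$, there are at least $k/20$ disjoint pairs in $[k/2]$ with that sum. Hence $t'$ is a sum of four distinct elements of $D\cap[k/2]$.
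\end{proof}

Fix $0<\gamma=o(1)$ with $\sigma_0-2w\ge(1-\gamma)n$, and write $qA_0=\{qx:x\in A_0\}$. Consider a set $X\subseteq A\setminus qA_0$ and a nonempty set $Y\subseteq B$ for which
\[
V(X,Y)=\frac{\sigma(Y)-\sigma(X)}q
\]
is an integer. By sum-disjointness, $V(X,Y)\notin\Sigma(A_0)$. So by Claim~\ref{claim:interval} every such pair is either {\em low}, meaning that $V(X,Y)<w$, or {\em high}, meaning that $V(X,Y)>\sigma_0-w$. High pairs have $V(X,Y)>(1-\gamma)n$. Note also that $w=o(n/q)$.

\begin{claim}\label{claim:core}
There is an integer $\rho$ coprime to $q$ such that at least $k/3$ elements of $B$ are congruent to $\rho$ modulo $q$ and exceed $(1-\gamma)n$.
\end{claim}

\begin{proof}
If $Y\subseteq B^*$ is nonempty and $q\mid\sigma(Y)$, then $V(\emptyset,Y)>ck^2/q>w$. So the pair is high, and
\begin{equation}\label{eq:long}
\sigma(Y)>(1-\gamma)qn,\qquad|Y|>(1-\gamma)q.
\end{equation}
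We first show that all but $o(k)$ elements of $B^*$ lie in one residue class. For $q\le2$ this is immediate from (\ref{eq:long}). For $q\ge3$ we use a standard argument on long zero-sum-free sequences (cf.\ \cite{BEN}). Let $t=\lceil\gamma q\rceil$, so that $3t\le q$. Suppose that $B^*$ contains $t$ disjoint pairs of incongruent elements. List $q-t$ elements of $B^*$ so that the two members of each pair appear consecutively. Consider the $q-t+1$ initial segments of the list, including the empty one, and the $t$ further initial segments created by transposing one pair. Any two of these $q+1$ sets are either nested or differ by exchanging the two members of a pair. By (\ref{eq:long}), their sums are distinct modulo $q$, which is absurd.

Removing a maximal family of disjoint incongruent pairs, we are left with at least $k/2-o(k)$ elements in a single class $\rho$. Any $q/\gcd(\rho,q)$ of them have sum divisible by $q$, so $\gcd(\rho,q)=1$ by (\ref{eq:long}). Again by (\ref{eq:long}), fewer than $q$ of them are at most $(1-\gamma)n$.
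\end{proof}

Let $C$ be a set of $q$ of the elements given by Claim~\ref{claim:core}. Call an element of $A\cup B$ {\em exceptional} if it is congruent to neither $0$ nor $\rho$ modulo $q$, and let $e$ be the number of exceptional elements.

\begin{claim}\label{claim:exceptional}
We have $e\le2\gamma(q-1)$.
\end{claim}

\begin{proof}
We may assume that $q\ge3$, as otherwise $e=0$. For an exceptional $x\in B$, define $t(x)\in[2,q-1]$ by $x\equiv t(x)\rho\pmod q$, and put $g(x)=t(x)-1$. For an exceptional $x\in A$, define $t(x)\in[1,q-2]$ by $-x\equiv t(x)\rho\pmod q$, and put $g(x)=t(x)$. In both cases $g(x)\ge1$ and $t(x)\le2g(x)$. Extend $t$ and $g$ additively to sets.

Given a set $E$ of exceptional elements with $t(E)<q$, let $X=E\cap A$, and let $Y$ consist of $E\cap B$ and $q-t(E)$ elements of $C$. Then $V=V(X,Y)$ is an integer and $|Y|=q-g(E)$, so
\begin{equation}\label{eq:V}
\big((1-\gamma)(q-t(E))-|X|\big)\frac nq\le V\le(q-g(E))\frac nq.
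\end{equation}
If $E=\{x\}$, the left side is at least $(1-2\gamma)n/q>w$. So the pair is high, and the right side shows that $g(x)<\gamma q$. Now if $e\ge\gamma q$, we can choose $E$ with $\gamma q\le g(E)<2\gamma q$. Then $t(E)<4\gamma q$ and $|X|<2\gamma q$, so (\ref{eq:V}) gives $n/2\le V\le(1-\gamma)n$. This pair is neither low nor high. Hence $e<\gamma q\le2\gamma(q-1)$.
\end{proof}

We turn to the final count. If $q\ge2$, let $A_1$ and $B_1$ be the sets of elements of $A$ and $B$ congruent to $\rho$ modulo $q$. If $q=1$, let them be the sets of elements exceeding $n/2$. In either case, two elements of $A_1\cup B_1$ differ by a multiple of $q$ which is at most $qn/2$. Write
\[
A_1=\{x_1<\cdots<x_j\},\qquad B_1=\{y_1<\cdots<y_b\}.
\]
We have $j\le|A|-|A_0|=o(k)$ and $b\ge k/3$, so $q+j\le b-w$. Every element of $A\setminus A_1$ is exceptional or lies in $qA_0$. Every element of $B\setminus B_1$ is exceptional or has the form $qx$ with $x\le n/2$. In the latter case the pair $(\emptyset,\{qx\})$ is low, so $x<w$. Therefore
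\begin{equation}\label{eq:sizes}
|A_0|\ge|A|-j-e,\qquad b\ge|B|-e-w.
\end{equation}

Let $Y=\{y_1,\ldots,y_{j+q}\}$. We claim that $(A_1,Y)$ is high. Indeed, it can be reached from the high pair $(\emptyset,C)$ by moves of two kinds: adding an element of $A_1$ to the first set together with an element of $B_1$ to the second, and exchanging an element of the second set for another element of $B_1$. Each move changes $V$ by at most $n/2<\sigma_0-2w$, so it cannot turn a high pair into a low one.

Next we bound $V(A_1,Y)$ from above. For $x\in A_1$ and $y\in B_1$ the pair $(\{x\},\{y\})$ is low, so $y-x<qw$. Hence at most $w$ elements of $B_1$ exceed $x$, that is, all elements of $A_1$ exceed $y_{b-w}$. For $1\le i\le j$, the interval $(y_i,x_i]$ thus contains $y_{i+1},\ldots,y_{b-w}$ and $x_1,\ldots,x_i$. For $1\le i\le q$, there are $b-i$ elements of $A_1\cup B_1$ above $y_{j+i}$. Consequently, in these respective ranges,
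\begin{equation}\label{eq:gaps}
x_i-y_i\ge q(b-w),\qquad y_{j+i}\le n-q(b-i).
\end{equation}
Summing these inequalities gives
\[
\sigma_0-w+1\le V(A_1,Y)\le n-qb+T(q)-j(b-w).
\]
We substitute (\ref{eq:sigma}) and (\ref{eq:sizes}), and use $T(|A|-j-e)\ge T(|A|-j)-e|A|$ and $T(q)-1=(q-1)(q+2)/2$. The result is
\begin{align*}
n\ge{}&T(|A|-j)+(j+1)|B|\\
&+\Big[(q-1)\Big(|B|-\frac{q+2}2\Big)-e(|A|+q+j)\Big]+\Big[\frac{rk}3-(q+2j+1)w\Big].
\end{align*}
Recall that $q,j=o(k)$. By Claim~\ref{claim:exceptional} the first bracket is at least $(q-1)k/2$, and since $w=5r$ the second is at least $rk/4$. This proves (\ref{eq:exact}).

If equality holds, then $q=1$ and $r=w=e=0$, so $B=B_1$. We must also have equality in (\ref{eq:sigma}), so $A_0=[|A|-j]$, and equality in (\ref{eq:gaps}). The latter says that $y_{j+1},\ldots,y_b,x_1,\ldots,x_j$ are the $b$ largest elements of $[n]$, in increasing order, and that $y_i=x_i-b$ for $i\le j$. This gives the stated description of $A$ and $B$.
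\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is a sequence of counterexamples with $k\to\infty$. Each of them has $n\le T(k)+|B|$. Passing to a subsequence, we have either $|B|\gg k^2$ or $|B|=o(k^2)$. The first possibility is excluded by Lemma~\ref{lem:dense} in the appendix, so we may assume that $n\le(1/2+o(1))k^2$. Let $B'$ consist of the $k$ largest elements of $B$. By Theorem~\ref{thm:small}, after passing to a further subsequence we are in one of the following cases.

\smallskip
{\noindent\bf Case 1:} $\sigma(A)=o(k^3)$.

Theorem~\ref{thm:exact} gives
\[
n\ge T(k-j)+(j+1)|B|=T(k)+|B|+j(|B|-k)+\binom j2.
\]
So equality holds, and either $j=0$, or $j=1$ and $|B|=k$. By the last part of Theorem~\ref{thm:exact}, the pair has the form (i) or (ii). It is therefore not a counterexample.

\smallskip
{\noindent\bf Case 2:} $\sigma(B')=o(k^3)$.

If $|B|=k$, this is Case 1 with $A$ and $B$ interchanged. Otherwise, let $B''$ consist of the $\min(|B|,2k)$ largest elements of $B$, so that $\sigma(B'')\le2\sigma(B')=o(k^3)$. Theorem~\ref{thm:exact} applied to $(B'',A)$ shows that $|B''|=(1+o(1))k$, and hence $B''=B$. Since $T(x)\ge T(k)+k(x-k)$ for every integer $x\ge0$, it also gives
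\[
n\ge T(|B|-j)+(j+1)k\ge T(k)+k+k(|B|-k)>T(k)+|B|,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straus}]
The formula for $H(n)$ follows from Theorem~\ref{thm:main} with $|B|=k$ and from example (i). For $F(n)$, take two $k$-element subsets of $\{0,\ldots,n\}$ as in its definition, with $k$ large. At most one of them contains $0$. Deleting a single element therefore leaves sum-disjoint subsets of $[n]$ of sizes $k-1$ and $k$. By Theorem~\ref{thm:main}, $n\ge T(k-1)+k=T(k)$, which matches the example of Straus.
\end{proof}

\appendix

\section{The case of a dense set}\label{sec:appendix}

Here we use two further results. Lev~\cite{Lev} proved that if $B\subseteq[n]$ is sufficiently large, $|B|\ge20\sqrt{n\log|B|}$ and $\lambda=280n/|B|^2$, then for some positive integer $d<2n/|B|$ the set $\Sigma(B)$ contains all multiples of $d$ in $[\lambda\sigma(B),(1-\lambda)\sigma(B)]$. Nathanson~\cite{Nat} proved that a set of $k\ge4$ positive integers has at least $T(k)$ nonzero subset sums, with equality only for sets of the form $\{d,2d,\ldots,kd\}$.

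\begin{lemma}\label{lem:dense}
Let $A,B\subseteq[n]$ be sum-disjoint, with $|A|=k$, $|B|\gg k^2$ and $n\le T(k)+|B|$. Then for large $k$ we have $A=[k]$ and $B=\{T(k)+1,\ldots,n\}$.
\end{lemma}

\begin{proof}
Write $T=T(k)$, so that $B$ misses at most $T$ elements of $[n]$. It suffices to show that $\sigma(A)\le n$. Indeed, in that case all nonzero subset sums of $A$ lie in $[n]\setminus B$. By Nathanson's theorem, $A=\{d,\ldots,kd\}$ and $B=[n]\setminus\Sigma(A)$. If $d\ge2$, then $1$ and $2d-1$ lie in $B$ and their sum lies in $A$. So $d=1$, as required.

Suppose first that $n\ge5T$. For each integer in $[2T+3,2n-2T-1]$ there are at least $T+1$ disjoint pairs in $[n]$ with that sum, so it lies in $\Sigma(B)$. This interval contains at least $n$ integers, and the partial sums of $A$ cannot jump over it. Hence $\sigma(A)\le2T+2\le n$.

Suppose now that $n<5T$, so that $n$ and $|B|$ both have order $k^2$. By Lev's theorem, there is $d=O(1)$ such that $\Sigma(B)$ contains all multiples of $d$ in an interval which starts at $O(n)$ and has length $\gg n^2$. Split all but fewer than $d$ elements of $A$ into blocks with sums divisible by $d$ and at most $dn$. The partial sums of the blocks cannot enter this interval, so $\sigma(A)\ll k^2$.

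Apply Lemma~\ref{lem:run} to $S=A\cap[k^{1.1}]$, which contains all but $o(k)$ elements of $A$. We obtain $q$, $U=o(k^2)$ and $S'$, where $\sigma(S\setminus S')=o(k^2)$ and $\sigma':=\sigma(S')/q\ge(1-o(1))T$. In particular $q=O(1)$. Any $q$ elements of $B\cap(U,\sigma']$ in one residue class modulo $q$ would have their sum in $\Sigma(S)$. So $B$ has at most $U+q^2=o(k^2)$ elements up to $\sigma'$. As $|B|\gg k^2$ and $|[n]\setminus B|\le T$, we deduce that
\begin{equation}\label{eq:full}
\sigma'=T+o(k^2),\qquad n-T\gg k^2,\qquad|\{T+1,\ldots,n\}\setminus B|=o(k^2).
\end{equation}
Since $B$ contains no multiple of $q$ in $(U,q\sigma']$, this forces $q=1$. Hence $\sigma(S)=T+o(k^2)$.

Assume that $\sigma(A)>n$. Then $\sigma(A\setminus S)\ge(n-T)/2$. Taking either one large element or several small ones, we find $x\in\Sigma(A\setminus S)$ with $(n-T)/2\le x\le n$. Now $\Sigma(A)$ contains all integers in $J=[x+U,x+U+\sigma']$. The intersection of $J$ with $(T,n]$ has length at least $\min(T,x,n-x,n-T)-o(k^2)$ and is disjoint from $B$. By (\ref{eq:full}), this is only possible if $x=n-o(k^2)$. Then the right endpoint of $J$ equals $n+T+o(k^2)$. By (\ref{eq:full}) again, it is a sum of two distinct elements of $B$, a contradiction.
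\end{proof}

\begin{thebibliography}{99}

\bibitem{BEN} J. D. Bovey, P. Erd\H os and I. Niven, Conditions for a zero sum modulo $n$, {\em Canad. Math. Bull.} 18 (1975), 27--29.

\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and colorings, arXiv:2104.14766.

\bibitem{CFP2} D. Conlon, J. Fox and H. T. Pham, Homogeneous structures in subset sums and non-averaging sets, arXiv:2311.01416.

\bibitem{ES} P. Erd\H os and A. S\'ark\"ozy, On a problem of Straus, in {\em Disorder in Physical Systems}, Oxford Univ. Press, 1990, 55--66.

\bibitem{EStr} P. Erd\H os and E. G. Straus, Nonaveraging sets II, in {\em Combinatorial Theory and its Applications II} (Balatonf\"ured, 1969), North-Holland, 1970, 405--411.

\bibitem{Gra} R. L. Graham, Complete sequences of polynomial values, {\em Duke Math. J.} 31 (1964), 275--285.

\bibitem{Lev} V. F. Lev, Blocks and progressions in subset sum sets, {\em Acta Arith.} 106 (2003), 123--142.

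\bibitem{Nat} M. B. Nathanson, Inverse theorems for subset sums, {\em Trans. Amer. Math. Soc.} 347 (1995), 1409--1418.

\bibitem{PZ} H. T. Pham and D. Zakharov, Sharp bound for the Erd\H os--Straus non-averaging set problem, {\em Geom. Funct. Anal.} (2025), doi:10.1007/s00039-025-00728-8.

\bibitem{Str} E. G. Straus, Nonaveraging sets, in {\em Combinatorics} (Los Angeles, 1968), Proc. Sympos. Pure Math. 19, Amer. Math. Soc., 1971, 215--222.

\bibitem{SV} E. Szemer\'edi and V. H. Vu, Finite and infinite arithmetic progressions in sumsets, {\em Ann. of Math.} 163 (2006), 1--35.

\end{thebibliography}

\end{document}
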